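\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ng}{N_{\rm glob}}
\newcommand{\Nl}{N_{\rm loc}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{\bf The sharp sample size for exact variable selection\\ in noisy Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear regression with standard Gaussian design and Gaussian noise of variance $\sigma^2$, we find the number of measurements needed to recover the support of every $s$-sparse vector in $\R^p$ whose non-zero entries have magnitude at least $a$. Up to a factor $1+o(1)$, it is
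$$
s+\max\Big\{\frac{2s\log(p/s)}{\log(1+sa^2/\sigma^2)},\ \frac{2\sigma^2(\sqrt{\log p}+\sqrt{\log s})^2}{a^2}\Big\}.
$$
This holds for all $s\le p/2$ and all signal-to-noise ratios, both for the probability of error and for the Hamming risk. It settles the high signal-to-noise case left open by Ndaoud and Tsybakov. The threshold is attained by a selector that does not know $s$, $a$ or $\sigma$. A polynomial time version, also adaptive, succeeds once the sample size exceeds both this threshold and $2(s+\sigma^2/a^2)\log(ep/s)$ by a factor $1+\epsilon$.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

We observe $(X,Y)$, where
$$
Y=X\beta+\sigma\xi ,
$$
$\sigma>0$, and the entries of $X\in\R^{n\times p}$ and $\xi\in\R^n$ are independent standard Gaussian variables. The unknown vector $\beta$, with support $S_\beta$, belongs to
$$
\Omega^p_{s,a}=\{\beta\in\R^p:\ |S_\beta|\le s,\ \ |\beta_i|\ge a\ \text{ for all } i\in S_\beta\},
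$$
where $a>0$ and $1\le s\le p/2$. A \emph{selector} is a measurable map from the data to a set $\hat S\subseteq\{1,\dots,p\}$. We measure its quality by the maximal probability of error and the maximal Hamming risk,
$$
\sup_{\beta\in\Omega^p_{s,a}}\Pb_\beta(\hat S\ne S_\beta)\ \le\ \sup_{\beta\in\Omega^p_{s,a}}\E_\beta|\hat S\triangle S_\beta| .
$$
\emph{Exact recovery} means that the risk tends to zero as $p\to\infty$, where $n,s,a,\sigma$ may depend on $p$ in any way. We look for the smallest $n$ that permits exact recovery, including the leading constant. Set $\rho=a^2/\sigma^2$ and
\begin{equation}\label{nstar}
\Ng=\frac{2s\log(p/s)}{\log(1+s\rho)},\qquad
\Nl=\frac{2(\sqrt{\log p}+\sqrt{\log s})^2}{\rho},\qquad
n^*=s+(\Ng\vee\Nl).
\end{equation}

{\bf Notation.} We write $x\vee y=\max(x,y)$ and $x_+=x\vee0$. The Euclidean and operator norms are $\|\cdot\|$, and the $\ell_1$ norm is $\|\cdot\|_1$. For an index set $T$, the matrix $X_T$ consists of the columns $X_i$, $i\in T$. The projections onto their span and onto its orthogonal complement are $P_T$ and $P_T^\perp$, and $R(T)=\|P_T^\perp Y\|^2$ is the residual sum of squares. A \emph{swap} replaces one element of $T$ by one element outside $T$. For sequences, $x\sim y$ means $x/y\to1$.

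\subsection{Related literature}

Our starting point is the work of Ndaoud and Tsybakov \cite{NT}. For $a\le\sigma/\sqrt3$, their polynomial time selector achieves exact recovery when
\begin{equation}\label{NTcond}
n>\frac{C}{b^2}\,s\log\frac{ep}{s}+(1+\epsilon)\frac{\log(p-s)+\log s}{\log\big(1+\rho/(4+4b^2)\big)},
\end{equation}
where $b\in(0,1]$ is a tuning parameter and $C$ is an unspecified constant. Their adaptive versions have larger constants. Their necessary conditions are $n\ge2\log(p/s-1)/\rho$ and $n\ge(\log(p-s)+7\log s)/\rho$. The other results closest to ours fall into four groups.

\begin{itemize}
\item \emph{Bounds up to constants.} For $\rho=\mathcal O(1)$, the order of the optimal sample size follows from \cite{WWR,Rad}; see also \cite{FRG,W1}, and \cite{GA} for dependent designs. For $\rho=\Omega(1)$, the sufficient size $s\log(p/s)$ of \cite{W1} and the necessary size $\Ng$ of \cite{WWR} differ. The phase transition in this zone is posed as an open question in \cite{NT}.

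\item \emph{Sharp constants when $s\log(ep/s)=o(n)$.} The term $\Nl$ corresponds to the exact recovery boundary in the normal means model \cite{BNST}. Sharp results of this kind for regression are obtained in \cite{GJWY,JJ,GZh,Nd,RTZ}. They concern samples much larger than $s\log(ep/s)$, which at the boundary forces $s\rho\to0$.

\item \emph{Sharp constants for special signals.} Thresholds of the type $\Ng$ are known for fixed $s$ \cite{JKR}, for coefficients with a known discrete distribution under several scalings \cite{SC}, and for binary signals with fixed $\rho$ \cite{CCG}. For approximate recovery of binary signals, $\Ng$ is the all-or-nothing threshold of \cite{GZ1,RXZ}.

\item \emph{Efficient methods when $n\asymp s\log(ep/s)$.} The Lasso needs $2s\log(p-s)$ measurements to have the correct signed support \cite{W2}. At high signal-to-noise ratio, local search by swaps works with $Cs\log p$ measurements \cite{GZ2}, and binary signals can be approximately recovered with $(2+\epsilon)s\log(p/s)$ measurements \cite{FP}. Message passing at this scale is studied in \cite{Tak}.
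\end{itemize}

To our knowledge, no sharp threshold on the full class $\Omega^p_{s,a}$ was known for general $s\to\infty$ with $s\rho$ bounded away from zero.

\subsection{Contributions}\label{sec:contr}

Fix $\epsilon\in(0,1)$. We prove the following, with no restriction on $s\le p/2$, $a$ and $\sigma$.
\begin{itemize}
\item If $n\le(1-\epsilon)n^*$, the minimax probability of error tends to one.
\item If $n\ge(1+\epsilon)n^*$, a selector that does not use $s,a,\sigma$ has Hamming risk at most $Cp^{-c}$.
\item A polynomial time selector that does not use $s,a,\sigma$ has the same guarantee if $n\ge(1+\epsilon)n^\circ$, where
\begin{equation}\label{ncirc}
n^\circ=(s+\Nl)\ \vee\ 2\Big(s+\frac1\rho\Big)\log\frac{ep}{s}.
\end{equation}
\end{itemize}

Both selectors rest on one rule for comparing two candidate supports, and neither splits the sample. Let $\delta=\epsilon/100$, $q=1+10\delta$, and
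$$
h(x)=x\big(\log(p/x)+\delta^{-2}\big)\quad\text{for }0<x\le p,\qquad h(0)=0 .
$$
For model sizes $k\le k'<n$, put
$$
\theta(k,k')=2q\Big(\frac{h(k)+h(k'-k)}{n-k'}-\frac{h(k)}{n-k}\Big),\qquad \theta(k',k)=-\theta(k,k').
$$
For sets $T,T'$ with fewer than $n$ elements, define
$$
\Delta(T,T')=\log\frac{R(T')}{R(T)}+\theta(|T|,|T'|).
$$
This score is antisymmetric, and positive values favor $T$. Given a family $\mathcal F$ of such sets, which may depend on the data, let
\begin{equation}\label{selector}
\rad(T)=\max\{|T\triangle T'|:\ T'\in\mathcal F,\ \Delta(T,T')\le0\},\qquad
\hat S(\mathcal F)\in\arg\min_{T\in\mathcal F}\rad(T).
\end{equation}
The function $\theta$ is not a difference of two penalties. Adding $d$ variables to any model is charged in proportion to $h(d)$, so the cost per variable is about $\log p$ when $d=1$ and about $\log(p/s)$ when $d\asymp s$. This is what allows one rule to attain both $\Nl$ and $\Ng$. Penalties of the shape $h$ are classical \cite{BM}, and minimizing the radius is the device of Le Cam and Birg\'e for turning tests into estimators \cite{Birge}.

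Section~\ref{sec:bounds} gives the lower and upper bounds, and Section~\ref{sec:phase} describes the resulting phase transition. Section~\ref{sec:poly} treats the polynomial time selector. The longer proofs are in the Appendix.

\section{Bounds on the minimax risk}\label{sec:bounds}

We begin with the lower bound. It also applies to selectors that know $s$, $a$ and $\sigma$.

\begin{theorem}\label{th:lower}
If $n\le(1-\epsilon)n^*$, then
$$
\lim_{p\to\infty}\ \inf_{\tilde S}\ \sup_{\beta\in\Omega^p_{s,a}}\Pb_\beta(\tilde S\ne S_\beta)=1,
$$
where the infimum is over all selectors.
\end{theorem}

The proof is in the Appendix. Each term of $n^*$ reflects a different obstruction. A coefficient of unknown and very large size uses up one measurement, which accounts for $s$. The weakest true variable can be confused with the strongest false one, which accounts for $\Nl$. Finally, $Y$ must carry $\log\binom ps$ nats of information about the support, which accounts for $\Ng$.

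We turn to upper bounds. The problem and our selectors are scale invariant, so we take $\sigma=1$ in all proofs. In the upper bounds, $C$ and $c$ denote positive constants that depend only on $\epsilon$, and $o(\cdot)$ refers to $p\to\infty$, uniformly in the other parameters. We may assume $p\ge p_0(\epsilon)$, since the Hamming risk never exceeds $p$.

The function $h$ is increasing and concave, hence subadditive, and $h(x)/x$ is decreasing. It satisfies
\begin{equation}\label{hprop}
x\le\delta^2h(x),\qquad h(x)+h(y)\le(1+\delta)h(x+y),\qquad h(tx)\le2\sqrt t\,h(x)\quad(0\le t\le1).
\end{equation}
The last two bounds follow from $h(x)+h(y)-h(x+y)\le(x+y)\log2$ and $t\log(e/t)\le2\sqrt t$. For integers $1\le r\le p$ we also have
\begin{equation}\label{hcount}
(1+1/\delta)^r\sum_{i\le r}\binom pi\le e^{h(r)},\qquad h(r)\ge r\vee\log p .
\end{equation}

Fix $\beta\in\Omega^p_{s,a}$ and write
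$$
S=S_\beta,\qquad k=|S|,\qquad m=n-k,\qquad \Lambda=\frac{m\rho\log p}{(\sqrt{\log p}+\sqrt{\log s})^2}.
$$
For the rest of this section, assume that $n\ge(1+\epsilon)n^*$. Then
\begin{equation}\label{cond1}
m\ge\epsilon s,\qquad m\log(1+s\rho)\ge2(1+\epsilon)s\log\frac ps,\qquad 2(1+\epsilon)\log p\le\Lambda\le m\rho\le4\Lambda .
\end{equation}
It follows that, for all integers $0\le\ell\le s$,
\begin{equation}\label{cond2}
\ell\Lambda\ge2(1+99\delta)h(\ell),\qquad \frac{2h(s)}m\le\frac{\log(1+s\rho)}{1+\epsilon}+C .
\end{equation}
To a candidate set $T$ we attach its missed, false and correct variables, and its excess residual:
$$
M=S\setminus T,\quad F=T\setminus S,\quad I=S\cap T,\quad \ell=|M|,\quad j=|F|,\quad G(T)=R(T)-R(S).
$$
The next two statements hold for a sufficiently small constant $\gamma=\gamma(\epsilon)\in(0,1/400)$, which is fixed from now on. Both are proved in the Appendix.

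\begin{lem}\label{lem:near}
Let $1\le r\le p$ be an integer with $H:=h(r)\le\gamma m$, and set
$$
\Psi(T)=(1-3\delta)\ell\Lambda-2h(j)-10\delta H .
$$
With probability at least $1-Ce^{-cH}$, we have $|R(S)/m-1|\le10\sqrt\gamma$, and every $T$ with $|T\triangle S|\le r$ has the following properties.
\begin{itemize}
\item[(a)] $\Psi(T)\le G(T)\le3m\|\beta_M\|^2+18H$.
\item[(b)] If $\ell=j\ge1$, some swap lowers $R(T)$ by at least $\ell^{-1}\max\{\Psi(T),\,(1-\delta)G(T)-3H\}$.
\end{itemize}
\end{lem}

\begin{prop}\label{prop:main}
Let $1\le r\le p$ be an integer. With probability at least $1-Ce^{-ch(r)}$, every $T$ with $|T|<n$ and $|T\triangle S|=r$ satisfies
\begin{equation}\label{margin}
\Delta(S,T)>\delta h(r)/m .
\end{equation}
On the same event, if moreover $|T|=k$ and $h(r)>\gamma m$, then $\Delta(S,T)\ge\delta\log(1+\ell\rho)$.
\end{prop}

\begin{theorem}\label{th:upper}
Let $\hat S$ be the selector \eqref{selector}, where $\mathcal F$ consists of all sets with fewer than $n$ elements. There are $C,c>0$ depending only on $\epsilon$ such that, whenever $n\ge(1+\epsilon)n^*$,
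$$
\sup_{\beta\in\Omega^p_{s,a}}\E_\beta|\hat S\triangle S_\beta|\le Cp^{-c}.
$$
\end{theorem}

\begin{proof}
For any family $\mathcal F$ and any $T\in\mathcal F$, one of $\Delta(T,\hat S)$ and $\Delta(\hat S,T)$ is non-positive. Hence
\begin{equation}\label{birge}
|\hat S\triangle T|\le\rad(T)\vee\rad(\hat S)=\rad(T).
\end{equation}
Take $T=S$. If $\rad(S)=r\ge1$, then \eqref{margin} fails at level $r$. By Proposition~\ref{prop:main} and \eqref{hcount},
$$
\E_\beta|\hat S\triangle S|\le C\sum_{r=1}^p re^{-ch(r)}\le Cp^{-c/2}\sum_{r\ge1}re^{-cr/2}.
$$
The last series converges, which proves the theorem.
\end{proof}

\section{Phase transition}\label{sec:phase}

Theorems~\ref{th:lower} and \ref{th:upper} match, so we obtain the following.

\begin{corollary}
Under either risk, exact recovery on $\Omega^p_{s,a}$ is impossible if $\limsup n/n^*<1$. It is possible if $\liminf n/n^*>1$, even when $s$, $a$ and $\sigma$ are unknown.
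\end{corollary}

The next lemma identifies the dominant terms of $n^*$.

\begin{lem}\label{lem:regimes}
Let $p\to\infty$.
\begin{itemize}
\item[(i)] If $s\rho\to0$, then $\Ng\le(1+o(1))\Nl$.
\item[(ii)] If $\rho=\Omega(1)$, then $\Nl\le(1+o(1))\Ng+o(s)$.
\item[(iii)] If $s\asymp p$, then $\Ng=o(s+\Nl)$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), $\Ng\sim2\log(p/s)/\rho\le\Nl$. For the other claims we may pass to subsequences. In (ii), if $\log s=o(\log p)$, then $\Nl\sim2\log(p/s)/\rho\le\Ng$. If $\log s\asymp\log p$, then $\Nl=\mathcal O(\log p)=o(s)$. In (iii), if $s\rho\to\infty$, then $\Ng=o(s)$. If $s\rho=\mathcal O(1)$, then $\Ng=\mathcal O(1/\rho)=o(\Nl)$.
\end{proof}

Part (ii) answers the question of \cite{NT}: for $a/\sigma=\Omega(1)$, the transition occurs at
$$
n^*\sim s+\frac{2s\log(p/s)}{\log(1+sa^2/\sigma^2)} .
$$
By part (iii), $n^*\sim s+8\sigma^2(\log p)/a^2$ when $s\asymp p$. Table 1 covers $s\asymp p^\vartheta$ with fixed $0<\vartheta<1$. There, $x_\vartheta$ is the positive solution of $x/\log(1+x)=(1+\sqrt\vartheta)/(1-\sqrt\vartheta)$.

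\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|}
\hline
Total SNR $x=sa^2/\sigma^2$ & Asymptotic value of $n^*$\\ \hline
$x\le x_\vartheta$ & $2(1+\sqrt\vartheta)^2\,s(\log p)/x$\\ \hline
$x\ge x_\vartheta$ and $\log x=o(\log p)$ & $2(1-\vartheta)\,s(\log p)/\log(1+x)$\\ \hline
$\log x\sim\kappa\log p$, $\kappa>0$ & $(1+2(1-\vartheta)/\kappa)\,s$\\ \hline
$\log x/\log p\to\infty$ & $s$\\ \hline
\end{tabular}

\smallskip
{\footnotesize Table 1. The sharp threshold for $s\asymp p^\vartheta$.}
\end{center}

For example, $a\asymp\sigma$ gives $n^*\sim(2/\vartheta-1)s$. The sufficient condition of \cite{W1,NT} is then too large by a factor of order $\log p$, while $\Ng\sim(2/\vartheta-2)s$ measurements are too few.

\section{An adaptive procedure in polynomial time}\label{sec:poly}

We now apply \eqref{selector} to a list of at most $n$ sets. As in \cite{NT}, a convex pilot estimator is followed by a correction step. Our pilot is the Square-Root Lasso \cite{BCW}, and our correction is a local search of the kind studied in \cite{GZ2}. Put $T_0=\emptyset$. For each integer $1\le k\le\min(n-1,p/2)$, construct $T_k$ as follows.
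\begin{enumerate}
\item Compute $\hat\beta^{(k)}\in\arg\min_{b\in\R^p}\big\{\|Y-Xb\|+\sqrt{2\log(p/k)}\,\|b\|_1\big\}$.
\item Let $T_k^0$ index the $k$ largest entries of $\hat\beta^{(k)}$ in absolute value, with ties broken arbitrarily.
\item Starting from $T^0_k$, repeatedly make the swap that lowers $R$ the most. Stop when no swap lowers $R$, or after $n^2$ swaps. Call the result $T_k$.
\end{enumerate}
The selector is $\hat S^\circ=\hat S(\{T_0,T_1,\dots\})$. It requires at most $n$ convex programs and polynomially many least squares fits.

The first two steps miss only a small part of the signal, as the following result shows. Its proof is in the Appendix.

\begin{prop}\label{prop:pilot}
Let $n\ge(1+\epsilon)n^\circ$, $\sigma=1$, $\beta\in\Omega^p_{s,a}$, $k=|S_\beta|\ge1$ and $M_0=S_\beta\setminus T^0_k$. There is $C_0=C_0(\epsilon)$ with the following property. For all $K,\tau>0$, with probability at least $1-C'e^{-c'n}$,
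$$
\|\beta_{M_0}\|^2\le C_0,\qquad\text{and}\qquad \|\beta_{M_0}\|^2\le\tau\ \text{ if }\ k\rho\le K .
$$
Here $C',c'>0$ depend only on $\epsilon$, $K$ and $\tau$.
\end{prop}

\begin{theorem}\label{th:poly}
There are $C,c>0$ depending only on $\epsilon$ such that, whenever $n\ge(1+\epsilon)n^\circ$,
$$
\sup_{\beta\in\Omega^p_{s,a}}\E_\beta|\hat S^\circ\triangle S_\beta|\le Cp^{-c}.
$$
\end{theorem}

\begin{proof}
The inequality $1/\log(1+x)\le1/x+1/2$ gives $n^\circ\ge n^*$, so the results and notation of Section~\ref{sec:bounds} apply. Since $n\ge2s\log(ep/s)$, we also have $m\ge n/2\ge\log p$ and $h(k)\le Cm$. If $k=0$, then $S$ is in the list and the proof of Theorem~\ref{th:upper} applies. Assume that $k\ge1$.

Let $\mathbb A_r$ be the event of Proposition~\ref{prop:main}, intersected with that of Lemma~\ref{lem:near} when $h(r)\le\gamma m$. Let $L\ge1$ be the least integer such that $\mathbb A_r$ holds for all $L\le r\le p$, and let $L_0=L\,\mathbf 1\{L>1\}$. As in the proof of Theorem~\ref{th:upper}, $\E_\beta L_0\le Cp^{-c}$. We will show that
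\begin{equation}\label{goal}
|\hat S^\circ\triangle S|\le CL_0
\end{equation}
outside an event of probability $Ce^{-cn}$. This suffices, because $|\hat S^\circ\triangle S|\le2n$ always and $n\ge2\log p$.

Below we choose a large $K$ and a small $\tau\le\gamma$, both depending only on $\epsilon$. Outside an event of probability $Ce^{-cn}$, the conclusion of Proposition~\ref{prop:pilot} holds, and so does $\mathbb A_r$ for every $r$ with $h(r)>\tau m/2$. We may assume $L\le p$, since \eqref{goal} is trivial otherwise. Then $h(L_0)\le2h(L-1)\le\tau m$. We claim that
\begin{equation}\label{excess}
\log\big(R(T_k)/R(S)\big)\le10\,h(L_0)/m .
\end{equation}
This is clear if $T_k^0=S$. In Steps 1 and 2 we prove it when $\ell_0=|M_0|\ge1$.

\emph{Step 1: the search stays near $S$.} If $k\rho>K$, then $\ell_0\le C_0/\rho\le C_0k/K$, so \eqref{hprop} gives $h(2\ell_0)\le\gamma m$ for large $K$. If $k\rho\le K$, then $h(2\ell_0)\le\ell_0\Lambda\le m\ell_0\rho\le\tau m$ by \eqref{cond1} and \eqref{cond2}. In both cases Lemma~\ref{lem:near} applies with $r=L\vee2\ell_0$. It gives $R(S)\ge m/2$ and
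$$
G(T_k^0)\le\begin{cases}(3C_0+18)m&\text{if }k\rho>K,\\ 21\tau m&\text{if }k\rho\le K.\end{cases}
$$
Thus $\log(R(T^0_k)/R(S))$ is at most $6C_0+36$ in the first case and $42\tau$ in the second.

Now let $|T|=k$ and $h(2\ell)>\gamma m$. Then $2\ell\ge L$, and $\ell\ge ck$ by \eqref{hprop}, with $c$ independent of $K$ and $\tau$. Proposition~\ref{prop:main} yields
$$
\log\big(R(T)/R(S)\big)=\Delta(S,T)\ge\delta\max\{\gamma,\ \log(1+ck\rho)\}.
$$
For $K$ large and $\tau$ small, this implies $R(T)>R(T^0_k)$. Hence every set visited by the search has $h(2\ell)\le\gamma m$.

\emph{Step 2: the search makes progress.} Let $T$ be a visited set with $G(T)>5h(L_0)$. Then $\ell\ge1$, and we apply Lemma~\ref{lem:near}(b) with $r=L\vee2\ell$. If $2\ell\ge L$, then $H\le2h(\ell)$, so by \eqref{cond2} the best swap gains at least $\Psi(T)/\ell\ge\delta\Lambda\ge1$. If $2\ell<L$, then $H=h(L_0)$ and the gain is at least $H/\ell\ge1$. Since $G(T^0_k)\le Cn<n^2$, the search ends with $G(T_k)\le5h(L_0)$. This proves \eqref{excess}.

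\emph{Step 3: selection from the list.} Let $T$ be in the list, with $\Delta(T_k,T)\le0$, and let $r=|T\triangle S|$. Since $|T_k|=|S|$, inequality \eqref{excess} gives $\Delta(S,T)\le10h(L_0)/m$. If $r<L$, then $r\le L_0$. Otherwise \eqref{margin} and \eqref{hprop} give
$$
\delta h(r)<10h(L_0)\le20\sqrt{L_0/r}\;h(r).
$$
So $r\le400L_0/\delta^2$ in both cases. This applies in particular to $T=T_k$. Therefore $|T_k\triangle S|$ and $\rad(T_k)$ are both at most $CL_0$, and \eqref{goal} follows from \eqref{birge}.
\end{proof}

\begin{corollary}
If $(1+s\rho)\log(ep/s)\le(\sqrt{\log p}+\sqrt{\log s})^2$, then $n^\circ=n^*$. The sharp threshold is then attained adaptively and in polynomial time.
\end{corollary}

\begin{proof}
The second term in \eqref{ncirc} is at most $\Nl$, so $n^*\le n^\circ=s+\Nl\le n^*$.
\end{proof}

For $s\asymp p^\vartheta$, we get $n^\circ\sim n^*$ whenever $sa^2/\sigma^2\le2\sqrt\vartheta/(1-\sqrt\vartheta)$. This range includes sample sizes $n\asymp s\log(ep/s)$, which the sharp results in \cite{GZh,Nd,RTZ} exclude.

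Theorem~\ref{th:poly} improves \eqref{NTcond} in three ways. The estimation and selection costs enter through a maximum instead of a sum. The constant $C/b^2$ becomes $2$. The second term of \eqref{NTcond}, which is asymptotically at least $4(\log p+\log s)/\rho$, becomes
$$
\Nl=\frac{4(\log p+\log s)-2(\sqrt{\log p}-\sqrt{\log s})^2}{\rho}.
$$

\section{Conclusion}

Exact recovery on $\Omega^p_{s,a}$ has a sharp threshold at $n^*$, and adaptation to $s$, $a$ and $\sigma$ costs nothing to first order. A polynomial time adaptive selector works above $n^\circ$, which equals $n^*$ at low and moderate total signal-to-noise ratio. We do not prove that $n^\circ$ is optimal among efficient methods when it exceeds $n^*$. Evidence for a computational barrier at this scale is given in \cite{GZ2,FP}. Our proofs use Gaussianity throughout, and we do not treat the sub-Gaussian and robust settings of \cite{NT}.

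\appendix
\section{Appendix}

We use three standard facts. Let $Z$ be an $N\times d$ matrix with independent standard Gaussian entries.
\begin{itemize}
\item[(G1)] A $1$-Lipschitz function of $Z$ exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.
\item[(G2)] If $d\le N$, all singular values of $Z$ are within $\sqrt d+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$; see \cite{DS}.
\item[(G3)] (Gordon's min-max inequality \cite{Gordon}.) If $\psi$ is continuous on the unit sphere of $\R^d$, and $g\in\R^N$, $z\in\R^d$ are standard Gaussian vectors, then
$$
\E\min_{\|v\|=1}\{\|Zv\|+\psi(v)\}\ge\E\|g\|+\E\min_{\|v\|=1}\{z^\top v+\psi(v)\}.
$$
Moreover, $\E\|g\|\ge\sqrt{N-1}$.
\end{itemize}

\begin{lem}\label{lem:tail}
Let $\zeta$ be a $\chi^2_j$ variable, or let $\zeta=-\nu\log\zeta'$ with $\zeta'$ distributed as ${\rm Beta}(\nu/2,j/2)$. Then $\Pb(\zeta>2(1+\delta)x)\le(1+1/\delta)^je^{-x}$ for all $x>0$.
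\end{lem}

\begin{proof}
By Markov's inequality, it suffices to show that $\E e^{t\zeta/2}\le(1-t)^{-j}$ for $t=1/(1+\delta)$. In the first case the expectation is $(1-t)^{-j/2}$. In the second, $\zeta'$ is stochastically larger than a ${\rm Beta}(\nu/2,j)$ variable, whose moment of order $-t\nu/2$ is $\prod_{i=0}^{j-1}\frac{\nu/2+i}{(1-t)\nu/2+i}\le(1-t)^{-j}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lower}}]
Take $\sigma=1$, so that $\rho=a^2$.

\emph{A reduction.} For $1\le k\le s$, consider the model $Y=a\sum_{i\in S'}X_i+\xi$ with $N$ rows and $p-s+k$ columns, where $S'$ is a uniformly random set of size $k$. Let $\pi_k(N)$ be the largest possible probability of identifying $S'$. It is non-decreasing in $N$. We claim that every selector in the original model satisfies
\begin{equation}\label{reduction}
\inf_{\beta\in\Omega^p_{s,a}}\Pb_\beta(\tilde S=S_\beta)\le\pi_k\big((n-s+k)_+\big).
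\end{equation}
Fix a set $J$ of size $s-k$, and draw $S'$ uniformly among the $k$-subsets of $J^c$. Let $\beta$ equal $a$ on $S'$, $tg$ on $J$ with $g$ standard Gaussian, and zero elsewhere. As $t\to\infty$ with all else fixed, $\beta\in\Omega^p_{s,a}$ with probability tending to one. Write $aP_J\sum_{i\in S'}X_i=X_Jb$, where $b=b(X,S')$. The total variation distance between $tg+b$ and $tg$ tends to zero. In the limit we may therefore replace $Y$ by
$$
Y'=tX_Jg+aP_J^\perp\sum_{i\in S'}X_i+\xi .
$$
Given $(X,Y')$, the posterior law of $S'$ depends only on $(P_J^\perp X_{J^c},P_J^\perp Y')$. In an orthonormal basis of the range of $P_J^\perp$, this pair follows the reduced model with $(n-s+k)_+$ rows. This proves \eqref{reduction}.

If $n<s$, then \eqref{reduction} with $k=1$ bounds the probability of success by $1/(p-s+1)\to0$. So let $n\ge s$. Then $N:=\Ng\vee\Nl\ge\epsilon s$. Passing to a subsequence, we may assume that $\rho$, $s\rho$, $s/p$ and $\Ng/\Nl$ converge in $[0,\infty]$.

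\emph{Case 1: $\rho\to0$ and $N\sim\Nl$.} Take $k=\lceil\epsilon s\rceil$. For large $p$,
$$
n-s+k\le(1-\epsilon)N+1\le N':=\lfloor(1-\epsilon/2)\Nl\rfloor,
$$
so it suffices to show that $\pi_k(N')\to0$. The optimal rule in the reduced model minimizes $\|Y-a\sum_{i\in T}X_i\|^2$ over $|T|=k$. In the spirit of \cite{FRG}, we show that one swap improves on $S'$.

The variables $z_i=X_i^\top\xi/\|\xi\|$ are independent standard Gaussian, and they are independent of the components of the columns orthogonal to $\xi$. Let $i$ minimize $z_i$ over $S'$, and let $i'$ maximize it over the $p-s\ge p/2$ other indices. Then
$$
\zeta:=z_{i'}-z_i=\sqrt{2\log p}+\sqrt{2\log s}+\mathcal O_P(1)=(1+o_P(1))\,a\sqrt{\Nl}.
$$
In particular, $\zeta^2=o_P(\Nl)$. Swapping $i$ for $i'$ changes the criterion by
$$
a^2\big(\zeta^2+2\chi^2_{N'-1}\big)-2a\|\xi\|\zeta
=2a^2\Nl\Big(1-\frac\epsilon2-\sqrt{1-\frac\epsilon2}+o_P(1)\Big).
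$$
This is negative with probability tending to one.

\emph{Case 2: all remaining sequences.} Here $N\sim\Ng$. This is clear if $\rho\to0$, and otherwise it follows from Lemma~\ref{lem:regimes}(ii) and $s=\mathcal O(N)$. Parts (i) and (iii) of that lemma then force $s\rho=\Omega(1)$ and $p/s\to\infty$. Hence $0\le m:=n-s\le(1-\epsilon/2)\Ng$ for large $p$, and $n=\mathcal O(s\log(p/s))$.

We use the change of measure of \cite{VH}, applied to support recovery in \cite{SC}. Let $S$ be a uniform $s$-subset and let $\beta_S$ be uniform on $[a,a']^s$, where $a'=a\sqrt{1+\epsilon/2}$. Let $f_S$ be the density of $Y$ given $(X,S)$. Let $f_0$ be the density of $n$ independent $\mathcal N(0,v)$ variables, with $v=1+sa'^2$. For any selector and any $t$, bounding $f_S$ by $e^tf_0$ wherever this is possible gives
\begin{equation}\label{VHineq}
\Pb(\tilde S=S)\le\Pb\Big(\log\frac{f_S(Y)}{f_0(Y)}>t\Big)+e^t\binom ps^{-1}.
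\end{equation}
Extending the integral over $\beta_S$ to all of $\R^s$, we find
$$
f_S(Y)\le(a'-a)^{-s}(2\pi)^{-m/2}e^{-R(S)/2}\det(X_S^\top X_S)^{-1/2}.
$$
Since $v/(a'-a)^2=\mathcal O(s)$, it follows that
$$
2\log\frac{f_S(Y)}{f_0(Y)}\le m\log v+\log\frac{s^s}{\det(X_S^\top X_S)}+\Big(\frac{\|Y\|^2}v-R(S)\Big)+\mathcal O(s).
$$
The determinant is distributed as a product of independent $\chi^2_{m+i}$ variables, $i=1,\dots,s$. We have $s^s\le e^ss!$ and $\sup_i\E(\log(i/\chi^2_i))_+<\infty$, so the second term is at most $\mathcal O_P(s)$. Next, $\|Y\|^2/v$ is stochastically smaller than $\chi^2_n$ and $R(S)$ has the $\chi^2_m$ law, so the third term is at most $s+\mathcal O_P(\sqrt n)$. Finally, $\log v\le(1+\epsilon/2)\log(1+s\rho)$. Altogether,
$$
\log\frac{f_S(Y)}{f_0(Y)}\le\Big(1-\frac{\epsilon^2}4+o_P(1)\Big)s\log\frac ps .
$$
Take $t=(1-\epsilon^2/8)s\log(p/s)$. As $\binom ps\ge(p/s)^s$, both terms in \eqref{VHineq} tend to zero.
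\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:near}}]
Let $\omega=10\sqrt\gamma$, with $\gamma$ so small that $\omega\le\delta$. For a given $T$, set
$$
U=m^{-1/2}P_I^\perp X_{M\cup F},\quad v=P_S^\perp\xi,\quad w=(P_S-P_I)Y,\quad W=\|w\|^2,\quad V=\|X_F^\top v\|^2/m .
$$
Then $R(S)=\|v\|^2$ and $w=\sqrt m\,U_M\beta_M+(P_S-P_I)\xi$. Let $\zeta_M$ be the inner product of $\xi$ with the unit vector along $U_M\beta_M$, with $\zeta_\emptyset=0$. With probability at least $1-Ce^{-cH}$, the following hold for all $T$ with $|T\triangle S|\le r$:
\begin{gather}
\big|\|v\|^2/m-1\big|\le\omega,\qquad\|U^\top U-\mathbb I\|\le\omega,\qquad\|(P_S-P_I)\xi\|\le3\sqrt H,\label{ev1}\\
\|X_F^\top v\|^2\le2(1+\delta)(h(j)+\delta H)\|v\|^2,\qquad \zeta_M\ge-\sqrt{2\ell\log s}-\delta\sqrt H.\label{ev2}
\end{gather}
Indeed, given $X_I$, the matrix $\sqrt m\,U$ is standard Gaussian of size $(m+\ell)\times(\ell+j)$ in a suitable basis. Also, $\|v\|^2$ and $\|(P_S-P_I)\xi\|^2$ have the laws $\chi^2_m$ and $\chi^2_\ell$. So \eqref{ev1} follows from (G1) and (G2) with $t=2\sqrt H$, and a union bound over at most $e^H$ sets. The ratio $\|X_F^\top v\|^2/\|v\|^2$ has the $\chi^2_j$ law and does not depend on $M$. By Lemma~\ref{lem:tail} and \eqref{hcount}, the first bound in \eqref{ev2} fails with probability at most $re^{-\delta H}$. The variable $\zeta_M$ is standard Gaussian and does not depend on $F$. There are at most $s^\ell$ sets $M$ of size $\ell$, so the second bound fails with probability at most $re^{-\delta^2H/2}$. It remains to note that $r\le H$.

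We now work on this event. We have $\sqrt{m\rho}=\sqrt\Lambda\,(1+\sqrt{\log s/\log p})$ and $(1-\delta)\Lambda\ge2\log p$. Therefore
$$
\sqrt W\ge\sqrt{(1-\delta)m\ell\rho}+\zeta_M\ge\sqrt{(1-\delta)\ell\Lambda}-\delta\sqrt H .
$$
Using $(x-y)_+^2\ge(1-\delta)x^2-y^2/\delta$ for $x,y\ge0$, together with \eqref{ev1} and \eqref{ev2}, we obtain
\begin{equation}\label{WV}
(1-2\delta)\ell\Lambda-\delta H\le W\le3m\|\beta_M\|^2+18H,\qquad(1+\delta)V\le2h(j)+9\delta H\le3H .
\end{equation}

Let $y=P_I^\perp Y=v+w$, and define
$$
b=(U_F^\top U_F)^{-1}U_F^\top y,\qquad y'=y-U_Fb=P_T^\perp Y,\qquad g=U_M^\top y'.
$$
The vector $w$ lies in the span of $U_M$, and $v$ is orthogonal to this span. Moreover, $\|U_F^\top v\|^2=V$ and $\|U_F^\top U_M\|\le\omega$. By \eqref{ev1}, each of the differences
$$
\|b\|^2-V,\qquad\|U_Fb\|^2-V,\qquad\|g\|^2-W
$$
is thus bounded in absolute value by an absolute constant times $\omega(W+V)$. We have $G(T)=W-\|U_Fb\|^2\le W$. If we swap $i'\in F$ for $i\in M$, the new residual sum of squares is at most
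$$
\|y'+b_{i'}U_{i'}-g_iU_i\|^2\le R(T)-(1-\omega)g_i^2+(1+\omega)b_{i'}^2,
$$
because $U_{i'}^\top y'=0$ and $U_i^\top y'=g_i$. When $\ell=j\ge1$, averaging over $(i,i')$ shows that the best swap gains at least $\ell^{-1}\big((1-\omega)\|g\|^2-(1+\omega)\|b\|^2\big)$.

Hence, for small $\gamma$, the quantity $(1-\delta)W-(1+\delta)V$ is a lower bound both for $G(T)$ and, when $\ell=j\ge1$, for $\ell$ times the best gain. Claims (a) and (b) now follow from \eqref{WV} and $G(T)\le W$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:main}}]
Let $H=h(r)$. There are at most $H+1$ pairs $(\ell,j)$ with $\ell+j=r$, so it suffices to treat one pair. Put $d=|j-\ell|$. By subadditivity,
\begin{equation}\label{Hsplit}
h(j)\le h(\ell)+h(d)\ \text{ and }\ H\le2h(\ell)+h(d)\quad\text{if }j\ge\ell,\qquad H\le2h(\ell)\quad\text{if }j<\ell .
\end{equation}

\emph{Step 1: the case $H\le\gamma m$.} We work on the event of Lemma~\ref{lem:near}. Define
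$$
x=\begin{cases}\delta H-2qh(d)&\text{if }j\ge\ell,\\ \delta H+2q\big(h(d)+\ell h(s)/m\big)&\text{if }j<\ell.\end{cases}
$$
The definition of $\theta$ gives $x/m\ge\delta H/m-\theta(k,|T|)$. So \eqref{margin} holds if $G(T)>R(S)(e^{x/m}-1)$. Since $\ell h(s)/m\le sh(\ell)/m\le H/\epsilon$, we have $|x|\le CH\le C\gamma m$ with $C$ independent of $\gamma$. For small $\gamma$, it follows that $R(S)(e^{x/m}-1)\le x+\delta H$. This is the last restriction on $\gamma$. It remains to check that $\Psi(T)>x+\delta H$.

If $j\ge\ell$, then \eqref{Hsplit} and \eqref{cond2} give
$$
\Psi(T)-x-\delta H\ge(1-3\delta)\ell\Lambda-(2+24\delta)h(\ell)+8\delta h(d)>0 .
$$
Let $j<\ell$. By \eqref{cond1}, $s\rho\le4\Lambda/\epsilon$ and $\Lambda\to\infty$, so \eqref{cond2} gives $2qh(s)/m\le\delta\Lambda$. Also $h(j)+h(d)\le(1+\delta)h(\ell)$. Thus
$$
\Psi(T)-x-\delta H\ge(1-4\delta)\ell\Lambda-2(1+24\delta)h(\ell)>0 .
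$$

\emph{Step 2: a decomposition for $H>\gamma m$.} Write $\log(R(T)/R(S))=A-B$, where
$$
A=\log\frac{R(I)}{R(S)}\ge0,\qquad B=\log\frac{R(I)}{R(T)}\ge0 .
$$
Let $\nu=n-|T|=m+\ell-j$ and $b=\log\binom k\ell$. Given $(X_S,Y)$, the columns of $P_I^\perp X_F$ span a uniformly random $j$-dimensional subspace of the range of $P_I^\perp$. Hence $e^{-B}$ has the ${\rm Beta}(\nu/2,j/2)$ law, with $B=0$ if $j=0$. By Lemma~\ref{lem:tail} and \eqref{hcount}, with probability at least $1-e^{-\delta H}$, all sets of type $(\ell,j)$ satisfy
\begin{equation}\label{Bbound}
B\le2(1+\delta)\big(h(j)+b+\delta H\big)/\nu .
\end{equation}

Suppose that $j\ge\ell$, so that $\nu=m-d$, and let $u=h(\ell)+b$. By \eqref{Hsplit} and \eqref{Bbound},
$$
B+\frac{\delta H}m\le2(1+5\delta)\frac{h(d)+u}\nu,\qquad\text{while}\qquad
\theta(k,k+d)=2q\Big(\frac{h(d)}\nu+h(k)\Big(\frac1\nu-\frac1m\Big)\Big).
$$
Since $b\le k$, we have $(1+5\delta)u\le qh(k)$. Subtracting gives
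\begin{equation}\label{over}
\Delta(S,T)-\frac{\delta H}m\ge A+\frac{10\delta h(d)-2(1+5\delta)u}m\qquad(j\ge\ell).
\end{equation}
If in addition $\ell\le\delta^2d$, then $u\le2h(\ell)\le4\delta h(d)$ by \eqref{hprop}, and the right side of \eqref{over} is positive.

In all remaining cases, $\ell\ge1$ and $r\le(2+\delta^{-2})\ell$. We may therefore assume from now on that $h(\ell)\ge cH\ge c\gamma m$.

\emph{Step 3: a lower bound on $A$.} Let $D=\log(1+\ell\rho)$. We first show that
\begin{equation}\label{Dfacts}
D\ge c,\qquad b\le\ell\log\frac{es}\ell=o(mD),\qquad\frac{2h(\ell)}m\le\frac D{1+\epsilon}+o(D).
\end{equation}
Put $y=\ell/m$. By \eqref{cond1}, $y\le1/\epsilon$ and $D\ge\log(1+2y\log p)$. Also $y(\log p+\delta^{-2})\ge h(\ell)/m\ge c$, which gives $D\ge c$. Next,
$$
\frac{\ell\log(es/\ell)}{mD}\le\frac{y\log(e/(\epsilon y))}D .
$$
If $y\le(\log p)^{-1/2}$, the numerator is $o(1)$. Otherwise the numerator is bounded and $D\ge\log(1+2\sqrt{\log p})$. This proves the second claim. By concavity and \eqref{cond1},
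$$
mD\ge\frac\ell s\,m\log(1+s\rho)\ge2(1+\epsilon)\ell\log\frac ps .
$$
Since $h(\ell)-\ell\log(p/s)=\ell(\log(s/\ell)+\delta^{-2})=o(mD)$, the third claim follows.

The variables $R(S)$ and $R(I)/(1+\|\beta_M\|^2)$ have the laws $\chi^2_m$ and $\chi^2_{m+\ell}$, and $1+\|\beta_M\|^2\ge e^D$. Chernoff's bound with $t=\delta D$ gives, for each $M$,
\begin{align*}
\Pb\big(A<(1-2\delta)D\big)&\le\Pb(\chi^2_m>me^t)+\Pb(\chi^2_m<me^{-t})\\
&\le e^{-m(e^t-1-t)/2}+e^{-m(e^{-t}-1+t)/2}\le2e^{-cmD},
\end{align*}
where we used $D\ge c$. Since $b=o(mD)$ and $H\le CmD$, a union bound shows that $A\ge(1-2\delta)D$ for all $M$ of size $\ell$, with probability at least $1-2e^{-cH}$.

\emph{Step 4: conclusion for $j\ge\ell$.} By \eqref{over} and \eqref{Dfacts},
$$
\Delta(S,T)-\frac{\delta H}m\ge\Big(1-2\delta-\frac{1+5\delta}{1+100\delta}-o(1)\Big)D\ge\delta D .
$$
This proves \eqref{margin}. For $d=0$ it also proves the last assertion of the proposition.

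\emph{Step 5: conclusion for $j<\ell$.} Now $\nu=m+d$ and $H\le2h(\ell)\le mD$. By \eqref{Bbound} and \eqref{Dfacts}, $B+\delta H/m\le2qh(j)/\nu+4\delta D$. Therefore
$$
\Delta(S,T)-\frac{\delta H}m\ge(1-6\delta)D-q\Gamma,\qquad
\Gamma=\frac{2h(j)}\nu+\frac{2h(d)}m+2h(k-d)\Big(\frac1m-\frac1\nu\Big).
$$
Since $q(1+2\delta)<(1-6\delta)(1+100\delta)$, it suffices to show that
\begin{equation}\label{Gamma}
\Gamma\le\frac{1+2\delta}{1+\epsilon}D+o(D).
\end{equation}
Note that \eqref{cond2} gives $2h(s)/m\le D/(1+\epsilon)+\log(s/\ell)+C$. If $\ell\le\delta m$, then \eqref{Gamma} follows from \eqref{Dfacts} and
$$
\Gamma\le(1+\delta)\frac{2h(\ell)}m+\frac\ell m\cdot\frac{2h(s)}m .
$$
If $\ell>\delta m$, then $s/\ell\le C$ and $D\ge\log(1+2\delta\log p)\to\infty$. As $j\le k-d$, we get
$$
\Gamma\le\frac{2(h(d)+h(k-d))}m\le(1+\delta)\frac{2h(s)}m\le\frac{1+\delta}{1+\epsilon}D+C,
$$
and \eqref{Gamma} holds again.
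\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:pilot}}]
We analyze the pilot through Gordon's inequality, following the approach of \cite{TOH}. In this proof, $C$ and $c$ do not depend on $K$, $\tau$ or the parameter $t$ below. We may assume that $n$ is large in terms of $\epsilon,K,\tau$, by increasing $C'$. Let $\lambda=\sqrt{2\log(p/k)}$.

We first pass from $s$ to $k$. The function $\phi(x)=(x+1/\rho)\log(ep/x)$ has derivative $\log(p/x)-1/(x\rho)$. If its maximum on $[1,s]$ is attained at some $x<s$, then $x\log(p/x)\le1/\rho$, and so $\phi(x)\le(4+\log p)/\rho$. Since $n\ge2(1+\epsilon)\max\{\phi(s),(\log p)/\rho\}$ and $p\ge p_0(\epsilon)$, we obtain
\begin{equation}\label{nk}
n\ge(1+\epsilon/2)\,2\phi(k)=(1+\epsilon/2)(k+1/\rho)(\lambda^2+2).
\end{equation}

Let $\varsigma={\rm sign}(\beta)\in\{-1,0,1\}^p$ and $\alpha\in\{0,1\}$. Apply (G3) to $Z=[\xi,-X]$, with $v=(v_0,v')$ and $\psi(v)=\lambda(\alpha\varsigma^\top v'+\|v'_{S^c}\|_1)$. For $\|v\|=1$, the Cauchy--Schwarz inequality gives
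$$
z^\top v+\psi(v)\ge-\Big(z_0^2+\|z_S+\alpha\lambda\varsigma_S\|^2+\sum_{i\in S^c}(|z_i|-\lambda)_+^2\Big)^{1/2}.
$$
We have $\E(|z_i|-\lambda)_+^2\le e^{-\lambda^2/2}=k/p$. By Jensen's inequality, the right side has mean at least $-\sqrt{1+k(2+\alpha\lambda^2)}$. Fix a small $t>0$. By (G1) and homogeneity, with probability at least $1-2e^{-t^2n/2}$, for all $u\in\R^p$ and both values of $\alpha$,
\begin{equation}\label{gordon}
\|\xi-Xu\|+\lambda\big(\alpha\varsigma^\top u+\|u_{S^c}\|_1\big)\ge\Big(\sqrt{n-1}-\sqrt{1+k(2+\alpha\lambda^2)}-t\sqrt n\Big)\sqrt{1+\|u\|^2}.
\end{equation}

The error $\hat u=\hat\beta^{(k)}-\beta$ minimizes
$$
Q(u)=\|\xi-Xu\|+\lambda(\|\beta+u\|_1-\|\beta\|_1),
$$
and $Q(u)\ge\|\xi-Xu\|+\lambda(\varsigma^\top u+\|u_{S^c}\|_1)$. By \eqref{nk} and \eqref{gordon} with $\alpha=1$, we have $Q(\hat u)\ge c\sqrt n\,\|\hat u\|$. On the other hand, $Q(\hat u)\le Q(0)=\|\xi\|\le2\sqrt n$ with probability at least $1-e^{-n/2}$. Hence $\|\hat u\|\le C$.

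Let $F_0=T_k^0\setminus S$. Then $|F_0|=|M_0|$, so $\|\hat\beta^{(k)}_{M_0}\|\le\|\hat\beta^{(k)}_{F_0}\|$. Every vector $b$ supported on $S$ therefore satisfies
\begin{equation}\label{topk}
\|b_{M_0}\|\le\|\hat\beta^{(k)}-b\|+\|\hat\beta^{(k)}_{F_0}\|\le2\|\hat\beta^{(k)}-b\| .
\end{equation}
Taking $b=\beta$ proves the first claim.

Now let $k\rho\le K$. Suppose first that $k(\lambda^2+2)\le t^2n/16$. We apply the argument below with $u^*=0$. Otherwise, \eqref{nk} and $n\rho\ge2\log p$ give
$$
n<16t^{-2}k(\lambda^2+2)\le32t^{-2}p\qquad\text{and}\qquad k/n\le K/(2\log p).
$$
So $p$ is large when $n$ is large, and $2k\le t^2n/16$. In this second case we take
$$
u^*=-\frac{\lambda\varsigma}{\sqrt{n-k\lambda^2}} .
$$
In both cases $2k\le t^2n/16$. Hence \eqref{gordon} with $\alpha=0$ and the bound $\|\hat u\|\le C$ give
$$
Q(\hat u)\ge\sqrt n\,\big(f(\hat u)-Ct\big),\qquad\text{where}\quad f(u)=\sqrt{1+\|u\|^2}+\lambda\varsigma^\top u/\sqrt n .
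$$
The gradient of $f$ at $u^*$ has norm at most $t$ in the first case and vanishes in the second. By \eqref{nk}, $\|u^*\|\le C$ and $|u_i^*|\le a/\sqrt{1+\epsilon/2}$ for all $i$. Thus $b^*=\beta+u^*$ has the same support and signs as $\beta$, and $|b^*_i|\ge c|\beta_i|$. It follows that $Q(u^*)=\|\xi-Xu^*\|+\lambda\varsigma^\top u^*$. Since $u^*$ is deterministic, (G1) gives
$$
Q(u^*)\le\sqrt n\,\big(f(u^*)+Ct\big)
$$
with probability at least $1-e^{-t^2n/2}$. As $Q(\hat u)\le Q(u^*)$, we obtain $f(\hat u)-f(u^*)\le Ct$. The Hessian of $f$ is at least $(1+\|u\|^2)^{-3/2}\,\mathbb I$, so $f$ is strongly convex on the ball $\|u\|\le C$, and $\|\hat u-u^*\|^2\le Ct$. Finally, \eqref{topk} with $b=b^*$ yields
$$
\|\beta_{M_0}\|^2\le C\|b^*_{M_0}\|^2\le C\|\hat u-u^*\|^2\le Ct .
$$
Choosing $t$ small enough in terms of $\epsilon$ and $\tau$ proves the second claim.
\end{proof}

\end{document}
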